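# A short proof of the GCSA-NA theorem by polynomial division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jia, Wang and Jafar proved that generalized cross-subspace alignment codes with noise alignment (GCSA-NA) solve secure multi-party batch matrix multiplication from any $pmn(\ell+1)K+2X-1$ answers. We give a short, elementary proof for the same scheme, with the same field size and the same randomness. After scaling, the answers are values of one polynomial $H$. Dividing $H$ by a public polynomial gives a remainder that reveals exactly the products and a quotient that reveals nothing. The proof also covers a simpler variant of the scheme, which has the same costs and can work over smaller fields.

## 1. The theorem

Let $\mathbb F$ be a finite field. Two sources hold batches $\mathbf A=(A_1,\dots,A_L)$ and $\mathbf B=(B_1,\dots,B_L)$, where $A_i\in\mathbb F^{\lambda\times\kappa}$ and $B_i\in\mathbb F^{\kappa\times\mu}$. Each source sends a randomized share to each of $S$ servers. The servers may exchange messages. Server $s$ then sends an answer $Y_s$ to a master, who wants $\mathbf{AB}=(A_1B_1,\dots,A_LB_L)$.

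Following [1], a scheme is:

- **$R$-recoverable** if any $R$ answers determine $\mathbf{AB}$;
- **$X$-secure** if the joint view of any $X$ servers is independent of $(\mathbf A,\mathbf B)$;
- **strongly secure** if the messages between servers are independent of the inputs and all the shares taken together;
- **private** if $I(\mathbf A,\mathbf B;Y_1,\dots,Y_S\mid\mathbf{AB})=0$.

Each upload cost is normalized by the size of the corresponding input, and the other communication costs by $L\lambda\mu$. Operation counts are normalized by $L$. As in [1], $\widetilde O(a\log^2 b)$ allows an extra factor $\log\log b$, which is unnecessary if $\mathbb F$ supports the FFT.

**Theorem 1** (Chen, Jia, Wang and Jafar [1, Theorem 1]). *Let $\ell,K,p,m,n,X$ be positive integers with $m\mid\lambda$, $p\mid\kappa$, $n\mid\mu$ and $L=\ell K$. Put*
$$R=pmn(\ell+1)K+2X-1,$$
*and suppose $S\ge R$ and $|\mathbb F|\ge S+L$. Then GCSA-NA is $R$-recoverable, $X$-secure, strongly secure and private, with the following costs.*

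| Quantity | Value |
|---|---|
| Upload | $\dfrac{S}{Kpm}$ and $\dfrac{S}{Kpn}$ |
| Communication between servers | $\dfrac{S-1}{Lmn}$ |
| Download | $\dfrac{R}{Lmn}$ |
| Encoding | $\widetilde O\Big(\dfrac{\lambda\kappa S\log^2S}{Kpm}\Big)$ and $\widetilde O\Big(\dfrac{\kappa\mu S\log^2S}{Kpn}\Big)$ |
| Computing an answer | $O\Big(\dfrac{\lambda\kappa\mu}{Kpmn}\Big)$ |
| Decoding | $\widetilde O\Big(\lambda\mu\big(p+\tfrac{X}{Lmn}\big)\log^2R\Big)$ |

Our $K$ is called $K_c$ in [1]. The decoding bound is printed there as $\widetilde O(\lambda\mu p\log^2R)$. This agrees with the table for fixed $X$, and more generally for $X=O(pmnL)$. Section 7 shows that the printed bound cannot hold uniformly in $X$.

## 2. Previous work and what is new

GCSA-NA adds noise alignment to the GCSA codes of Jia and Jafar [2], which incorporate the entangled polynomial codes of Yu, Maddah-Ali and Avestimehr [3]. The only proof of Theorem 1 that I know is the original one.

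Two later works are close. Zhu, Yan and Tang [4] obtain a better recovery threshold for small $X$ with a different scheme, again built on Cauchy–Vandermonde structure. Makkonen, Karpuk and Hollanti [5] interpret cross-subspace alignment for private information retrieval as evaluation coding on the projective line, which is the closest precedent for the viewpoint taken here.

**The new proof** makes the following replacements.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Form of the answers | Expansion with seven interference sums, and degree bounds split by cases | One congruence |
| Recovery | Cited invertibility of confluent Cauchy–Vandermonde matrices [6], a block Toeplitz factorization, and cited correctness of [3] | Ordinary interpolation and a check of exponents |
| Privacy | The expansion above and a chain of mutual informations | Division with remainder |
| Operation counts | Algorithms for confluent Cauchy-like matrices [7], and the decoder of [2] | Textbook polynomial arithmetic |

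The interference terms are never computed. No result on coded computing is assumed, and fast polynomial arithmetic is cited only to count operations.

**The new variant** arises because the proof never uses the repeated roots of the denominators $(f_i-x)^{pmn}$ in [1].

**Theorem 2.** *Replacing these denominators by suitable binomials $x^{pmn}-c_i$ gives a scheme satisfying Theorem 1 whose decoder uses only interpolation, evaluation and scaling. If $\gcd(pmn,|\mathbb F|-1)>1$, this scheme needs only $|\mathbb F|\ge S$.*

Several ingredients are known. Lemma 1 below is the entangled polynomial identity [3], with one added observation about reduction. The congruence class of its exponents is also exploited by Karpuk and Tajeddine [8]. The security argument is Shamir's [9], and masking a product of shares by a random polynomial goes back to [10]. The expansion in powers of $x^{pmn}$ in Section 6 is familiar from Tamo–Barg codes [11].

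## 3. The scheme

Polynomials may have matrix coefficients, in which case division and congruence by a scalar polynomial are entrywise. Put
$$N=pmn,\qquad \delta=\max(pm,\;N-pm+p)-1,\qquad d=N(K-1)+\delta+X.$$
Then $\delta<N$, $\;d<NK+X$, and $R=NL+NK+2X-1$.

**Moduli.** Fix distinct points $\alpha_1,\dots,\alpha_S\in\mathbb F$. For $i=1,\dots,L$, let
$$g_i=t_i^N-c_i,$$
where the degree-one polynomials $t_i\in\mathbb F[x]$ and the constants $c_i$ are chosen in one of two ways.

- *GCSA-NA:* $t_i=f_i-x$ and $c_i=0$, with distinct $f_i\notin\{\alpha_1,\dots,\alpha_S\}$.
- *The variant:* $t_i=x$, with distinct $c_i\notin\{\alpha_1^N,\dots,\alpha_S^N\}$.

Both choices are possible when $|\mathbb F|\ge S+L$. In both, the $g_i$ are pairwise coprime and nonzero at every $\alpha_s$.

Split $\{1,\dots,L\}$ into groups $G_1,\dots,G_\ell$ of size $K$, and put
$$\Delta_j=\prod_{i\in G_j}g_i,\qquad \Delta=\prod_{j=1}^{\ell}\Delta_j,\qquad \Psi_i=\Delta_j/g_i\quad(i\in G_j).$$

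**Shares.** Cut $A_i$ into an $m\times p$ array of equal blocks $A_i^{uk}$, and $B_i$ into a $p\times n$ array of equal blocks $B_i^{kv}$. Block indices start at $0$. Define
$$P_i=\sum_{u,k}A_i^{uk}\,t_i^{\,k+pu},\qquad Q_i=\sum_{k,v}B_i^{kv}\,t_i^{\,p-1-k+pmv}.$$
Both have degree at most $\delta$.

For each $j$, the sources draw uniformly random matrix polynomials $U_j$ and $V_j$, respectively, of degree less than $X$. They form
$$a_j=\sum_{i\in G_j}\Psi_iP_i+\Delta_jU_j,\qquad b_j=\sum_{i\in G_j}\Psi_iQ_i+\Delta_jV_j. \tag{1}$$
The two sums over $i$ have degree at most $d-X$, and $a_j,b_j$ have degree less than $NK+X$. Server $s$ receives $a_j(\alpha_s)$ and $b_j(\alpha_s)/\Delta_j(\alpha_s)$ for every $j$.

**Mask.** Call an exponent $e$ *useful* if $e\equiv-1\pmod p$. Server 1 draws the following polynomials uniformly, with coefficients in $\mathbb F^{(\lambda/m)\times(\mu/n)}$:

- $W$, of degree less than $d$;
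- for each $i$, a polynomial $Z_i$ in $t_i$ of degree less than $N$ whose coefficients at useful exponents are zero.

It sends $M(\alpha_s)$ to each server $s\ne1$, where
$$M=\sum_{i=1}^L\frac{\Psi_iZ_i\bmod g_i}{g_i}+W.$$
All the random polynomials are independent of one another and of the inputs.

**Answers.** Server $s$ multiplies its pairs of shares, sums the results, and adds its mask:
$$Y_s=\sum_{j=1}^{\ell}\frac{a_j(\alpha_s)b_j(\alpha_s)}{\Delta_j(\alpha_s)}+M(\alpha_s).$$

With the first choice of moduli, this is exactly the scheme of [1, Section V]. There $N$ and $\delta$ are called $R'$ and $D_E$, and the matrices $\mathbf Z'$ are the coefficients of $W$. The quantities $c_{l,k,e}$ and $\mathbf Z''_{l,k,e+1}$ are the coefficients of $t_i^e$ in $\Psi_i$ and $Z_i$, where $i=K(l-1)+k$. Their truncated convolution is $\Psi_iZ_i\bmod t_i^N$.

## 4. The proof

**Lemma 1.** *Write $P_iQ_i\bmod g_i$ in powers of $t_i$. Its coefficients at the $mn$ useful exponents below $N$ are the $mn$ blocks of $A_iB_i$.*

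*Proof.* In $P_iQ_i$, the product $A_i^{uk}B_i^{k'v}$ has exponent
$$p-1+(k-k')+p(u+mv).$$
Since $|k-k'|<p$, this is useful exactly when $k=k'$. In that case the exponent is less than $N$ and determines $(u,v)$, so its coefficient is $\sum_kA_i^{uk}B_i^{kv}$. Reduction replaces $t_i^N$ by $c_i$. This leaves the useful terms unchanged, and it creates no new ones because $p\mid N$. ∎

Clearing denominators gives $\Delta(\alpha_s)Y_s=H(\alpha_s)$, where
$$H=\sum_j\frac{\Delta}{\Delta_j}\,a_jb_j+\sum_i\frac{\Delta}{g_i}\,(\Psi_iZ_i\bmod g_i)+\Delta W. \tag{2}$$
Put $\theta_i=\Psi_i\Delta/g_i$. This is a product of moduli other than $g_i$, so it is invertible modulo $g_i$.

**Lemma 2.** *We have $\deg H<R$, and for every $i$,*
$$H\equiv\theta_i\,(P_iQ_i+Z_i)\pmod{g_i}. \tag{3}$$

*Proof.* The first sum in (2) has degree at most $NL-NK+2(NK+X-1)=R-1$. The rest has degree less than $NL+d\le R$.

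Let $i\in G_j$. Every term of (2) is a multiple of $g_i$, except possibly term $j$ of the first sum and term $i$ of the second. By (1), $a_j\equiv\Psi_iP_i$ and $b_j\equiv\Psi_iQ_i$ modulo $g_i$. Since $(\Delta/\Delta_j)\Psi_i^2=\theta_i$, these two terms are congruent to $\theta_iP_iQ_i$ and $\theta_iZ_i$. ∎

**Recovery.** Any $R$ answers determine $H$ by interpolation. By (3), the master can then compute
$$C_i:=(P_iQ_i\bmod g_i)+Z_i=\theta_i^{-1}H\bmod g_i.$$
The polynomial $Z_i$ has no useful terms. By Lemma 1, the useful coefficients of $C_i$ are therefore the blocks of $A_iB_i$.

**Privacy.** Fix the inputs and all $U_j,V_j$. The $S$ answers are functions of $H$, so it suffices to show that the distribution of $H$ depends on the inputs only through $\mathbf{AB}$. Divide:
$$H=\Delta q+r,\qquad\deg r<NL.$$

*The remainder.* Since the $g_i$ are pairwise coprime, $r$ is determined by its residues modulo the $g_i$. By (3), it is thus a fixed function of $(C_1,\dots,C_L)$. The useful coefficients of the $C_i$ are the blocks of $\mathbf{AB}$, and the $Z_i$ make all the other coefficients independent and uniform. So the distribution of $r$ depends only on $\mathbf{AB}$.

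*The quotient.* By the degree bounds after (1),
$$a_jb_j-\Delta_j^2U_jV_j=(a_j-\Delta_jU_j)\,b_j+\Delta_jU_j\,(b_j-\Delta_jV_j)$$
has degree less than $(d-X)+(NK+X)=NK+d$. Substituting in (2) gives
$$q=\sum_j\Delta_jU_jV_j+W+E,$$
where $\deg E<d$ and $E$ does not involve $W$.

Now fix the $Z_i$ as well, which fixes $r$ and $E$. Then $W+E$ is uniform among the polynomials of degree less than $d$. Hence $q$ is independent of $r$, and its distribution does not depend on the inputs. This proves privacy.

**Security.** Fix the inputs, $W$ and the $Z_i$. By interpolation, the values of the $U_j$ and $V_j$ at any $X$ of the points $\alpha_s$ are independent and uniform. Since $\Delta_j(\alpha_s)\ne0$, equation (1) shows that the shares of those $X$ servers are jointly uniform, whatever values were fixed. Their view is therefore independent of the inputs, even if they know the whole mask.

**Strong security.** The messages between servers are functions of $(W,Z_1,\dots,Z_L)$. This tuple is independent of the inputs and the sources' randomness, which together determine all the shares.

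## 5. Costs

**Communication.** Each server receives $\ell$ blocks of $\lambda\kappa/(pm)$ symbols from one source and $\ell$ blocks of $\kappa\mu/(pn)$ symbols from the other. Each of the $S-1$ mask messages and each of the $R$ downloaded answers has $\lambda\mu/(mn)$ symbols. Normalizing gives the first three rows of the table.

**Computing an answer.** A server performs $\ell$ block multiplications and $\ell$ block additions. This takes $O(\ell\lambda\kappa\mu/N)$ operations, or $O(\lambda\kappa\mu/(KN))$ after normalization.

For encoding and decoding we use standard algorithms [12, Chapters 8–11]. Over any field, each of the following takes $\widetilde O(\nu\log^2\nu)$ operations on scalar polynomials of degree $O(\nu)$:

- **(a)** multiplication, division with remainder, modular inversion, and substitution of a degree-one polynomial;
- **(b)** evaluation at, or interpolation from, $O(\nu)$ distinct points;
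- **(c)** reduction modulo all members of a list of nonconstant polynomials $h_i$ of total degree $O(\nu)$;
- **(d)** for such a list, computing $h=\prod_i h_i$ and $\sum_iy_i\,h/h_i$, given $y_i$ with $\deg y_i<\deg h_i$.

**Encoding.** One entry of $a_j$ has degree less than $NK+X\le S$. It is formed using (a) and (d), and evaluated using (b), in $\widetilde O(S\log^2S)$ operations. There are $\ell\lambda\kappa/(pm)$ such entries, and dividing by $L$ gives the stated bound. The second source does the same for $\ell\kappa\mu/(pn)$ entries, and also evaluates and divides by $\Delta_j(\alpha_s)$.

**Decoding.** For $i\in G_j$ we have
$$\Psi_i\equiv\sum_{i'\in G_j}\Delta_j/g_{i'},\qquad \Delta/g_i\equiv\sum_{i'=1}^L\Delta/g_{i'}\pmod{g_i}.$$
So (d), (c) and (a) give all the $\theta_i^{-1}\bmod g_i$ in $\widetilde O(R\log^2R)$ operations. By (b), the $R$ values $\Delta(\alpha_s)$ cost the same.

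For each of the $\lambda\mu/(mn)$ entries, the master interpolates $H$, reduces it modulo the $g_i$, multiplies by $\theta_i^{-1}$ modulo $g_i$, and changes variable to $t_i$. Since $NL<R$, this takes $\widetilde O(R\log^2R)$ operations per entry. The stated bound follows from
$$\frac{R}{Lmn}\le2p+\frac{2X}{Lmn}.$$
This completes the proof of Theorem 1. ∎

As in [1], preparing the mask is a separate step that does not depend on the inputs. Forming $\Delta M$ and evaluating it with the same algorithms takes $\widetilde O(\lambda\mu S\log^2S/(mn))$ operations in total, which is the count given there.

## 6. Proof of Theorem 2

Sections 4 and 5 apply to both choices of moduli, so the variant satisfies Theorem 1.

For $g_i=x^N-c_i$ we have $g_{i'}\equiv c_i-c_{i'}\pmod{g_i}$. Hence $\theta_i$ is congruent to a nonzero constant $\bar\theta_i$. After interpolating $H$, sort its terms by exponent modulo $N$:
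$$H(x)=\sum_{e=0}^{N-1}x^eH_e(x^N).$$
Then $H\bmod g_i=\sum_ex^eH_e(c_i)$. Block $(u,v)$ of $A_iB_i$ is therefore
$$H_{p-1+p(u+mv)}(c_i)\big/\bar\theta_i,$$
which is the claimed decoder.

The hypothesis $|\mathbb F|\ge S+L$ was used only to choose the points and the moduli. Suppose instead that $|\mathbb F|\ge S$ and $\gcd(N,|\mathbb F|-1)>1$. The nonzero $N$-th powers form a proper subgroup of $\mathbb F^\times$, so at least $(|\mathbb F|-1)/2$ elements are not $N$-th powers. Since $N\ge2$, we have $|\mathbb F|\ge S\ge R\ge2L+1$. We may thus choose the $L$ constants $c_i$ among these elements, and take any $S$ distinct points $\alpha_s$. ∎

## 7. Two remarks on the original statement

**The decoding bound must depend on $X$.** Take $\lambda=\kappa=\mu=L=1$, so that $R=2X+1$. By security, any $X$ answers are independent of the inputs. A decoder must therefore combine at least $X+1$ answers, which takes at least $X$ binary arithmetic operations. This exceeds every polylogarithmic bound in $R$ as $X$ grows.

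**$R$ is an achievable threshold.** The recovery threshold is defined in [1] as a minimum, but what is proved there, and here, is that any $R$ answers suffice. Minimality can fail.

For example, take GCSA-NA with $L=p=X=1$ and $m=n=2$, so that $R=9$. Writing $t=t_1$,
$$H=(P_1+t^4U_1)(Q_1+t^4V_1)+t^4W.$$
Here $U_1,V_1$ are constant and $P_1,Q_1,W$ have degree at most $2$, so $H$ has no $t^7$ term. Let $\mathbb F=\mathbb F_{47}$, $S=9$ and $t(\alpha_s)=s$. If two such polynomials agree at eight of these points, their difference is a constant matrix times $\prod_s(t-s)$, taken over those eight points. The $t^7$ coefficient of this product is nonzero, because $36\le\sum_s s\le44$. The constant matrix must vanish, so any eight answers suffice.
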